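\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem*{con}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}[1]{\operatorname{#1}}

\begin{document}

\title{Positive magnetic curvature and the contact property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\sc Summary}\end{center}

Benedetti conjectured that an energy level of a symplectic magnetic system on $S^2$ is of contact type whenever its magnetic curvature is positive. We show that the conjecture is false.

In Section \ref{sec_rev} we construct counterexamples with constant field on positively curved surfaces of revolution. Up to a universal factor, the contact property fails on the whole interval of speeds left undecided by Benedetti's sufficient condition. The obstruction is contained in a disc and survives small perturbations.

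In Section \ref{sec_sta} we transplant this disc to any closed oriented surface, and we prove that the levels of generic nearby systems are not even stable.

In Section \ref{sec_gen} we settle two further problems from Benedetti's thesis. The contact levels of an exact system on $\T^2$ need not form an interval. In higher genus, the contact threshold can lie on either side of the Ma\~n\'e critical value.

\section{Introduction}

\subsection{Overview of the problem}
A magnetic system on a closed oriented surface $M$ consists of a Riemannian metric $g$ and a $2$-form $\sigma=f\mu$, where $\mu$ is the area form. It is called \emph{symplectic} if $f$ has no zeros. Its trajectories of speed $m>0$ are the curves of geodesic curvature $f/m$. They lift to the characteristics of the level $\Sigma_m=\{|v|=m\}$ in the twisted tangent bundle.

Much more is known about this flow when $\Sigma_m$ is of contact type, because it is then a reparametrised Reeb flow. On $S^2$, for instance, it has two or infinitely many periodic orbits \cite{CGHHL}. For exact systems on $M\neq\T^2$, the contact levels are those above the strict Ma\~n\'e critical value \cite{CMP04}. We refer to \cite{CFP10,DMS25} for higher dimensions.

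Non-exact systems on surfaces were studied by Benedetti \cite{Ben14,Ben16}. For symplectic systems on $S^2$ he proved that high and low levels are of contact type, and he found an intermediate level that is not. His example relies on a failure of positivity of the \emph{magnetic curvature}
\begin{equation}\label{magcur}
K_m(x,v):=m^2K(x)-m\,d_xf(\jmath v)+f(x)^2,\qquad |v|=1 .
\end{equation}
Here $K$ is the Gaussian curvature and $\jmath$ is the rotation by $\pi/2$. (In \cite{Ben14} the last term appears as $f$. Our examples have $f$ equal or close to $1$, and they work with either formula.) On the basis of numerical computations for ellipsoids, he proposed the following statement.

\begin{con}[{\cite[Section 1.3]{Ben14}, \cite{Ben16}}]
If a symplectic magnetic system on $S^2$ satisfies $K_m>0$, then $\Sigma_m$ is of contact type.
\end{con}

It would follow that all levels of a convex sphere with constant field are of contact type. It would also provide a geometric reason for the existence of periodic orbits under curvature assumptions, which has been proved by other means \cite{Sch12,Ass24}.

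We disprove the conjecture, together with its weakening in which contact type is replaced by stability. We do not address the existence of periodic orbits on every subcritical level, which remains open \cite{ABM26}.

\subsection{The contact property on surfaces of revolution}
Let $g$ be a metric of area $4\pi$ on $S^2$, let $\sigma=\mu$, and put
\[
m(g):=\inf\big\{\Vert\beta\Vert_\infty\ \big|\ d\beta=(1-K)\mu\big\}.
\]
By \cite[Section 4.2]{Ben14}, the level $\Sigma_m$ is of contact type if $m+1/m>m(g)$. Thus, the property can only fail between $1/m(g)$ and $m(g)$. The conjecture predicts that this restriction is superfluous for convex spheres. We show that it is optimal up to a constant.

\begin{teo}\label{teo_s2}
There is a constant $C>0$ with the following property. For every $R>0$ there is a smooth sphere of revolution in $\R^3$ with area $4\pi$, $K>0$ and $m(g)>R$, such that the level $\Sigma_m$ of $(S^2,g,\mu)$ is not of contact type whenever
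\[
\frac{C}{m(g)}\leq m\leq\frac{m(g)}{C}.
\]
The same levels fail to be of contact type for all magnetic systems in a $C^\infty$-neighbourhood of $(g,\mu)$.
\end{teo}

For these spheres $K_m=m^2K+1>1$ at every speed.

The surfaces are close to long thin cylinders with sharpened ends, which we call \emph{needles}. On a piece of cone, a trajectory closes up after one turn. Where two cones meet, it also drifts around the axis. This is related to the drift along the level lines of $K$ described by Arnol'd for strong fields \cite{Arn97}. On a needle, however, the drift amounts to many revolutions per turn. Its direction is opposite at the two ends, and we use this to produce a null-homologous combination of periodic orbits with zero action.

Benedetti showed that, if $K_m>0$, a latitude is never an obstruction. This part of his evidence has a general explanation.

\begin{pro}\label{pro_disc}
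Suppose that $K_m>0$ and that a closed trajectory of speed $m$ and length $L$ is the oriented boundary of a positively immersed disc $\Delta$. Then $\int_\Delta\sigma<mL$. If $M=S^2$, its action is larger than $\frac12\int_{S^2}\sigma$.
\end{pro}

\subsection{Stability}
A level is \emph{stable} if it carries a $1$-form that is positive on the flow and whose differential annihilates the flow. This includes the levels of contact type and those with a closed global cross-section. Integrability gives additional ways of stabilising a level \cite{CV15}, so one might hope that the conjecture holds in this weaker form. It does not, on any surface. We write $\op{Mag}(M)$ for the space of pairs $(g,\sigma)$ with the $C^\infty$-topology.

\begin{teo}\label{teo_sta}
Let $M$ be a closed oriented surface and let $0<m_1<m_2$. There are a metric $g$ and a neighbourhood $\mathcal U\subset\op{Mag}(M)$ of $(g,\mu)$ such that, for each $m\in[m_1,m_2]$:
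\begin{enumerate}[a)]
\item every system in $\mathcal U$ is symplectic and has $K_m>0$, but its level $\Sigma_m$ is not of contact type and has no closed global cross-section;
\item for a residual set of systems in $\mathcal U$, the level $\Sigma_m$ is not stable.
\end{enumerate}
If $M=S^2$, the metric $g$ can be taken with $K>0$.
\end{teo}

Part b) rests on the generic absence of smooth first integrals. Cardona \cite{Car23} proved such a result for arbitrary Hamiltonian structures, in his work on the non-genericity of stability. Here we may only perturb $g$ and $\sigma$, and we give a separate argument based on the caustics of invariant tori.

\subsection{Contact levels on surfaces of positive genus}
On $\T^2$, the critical level of an exact system can be of contact type \cite{CMP04}. It was asked in \cite[Section 4.1]{Ben14} whether the contact levels always form an interval.

\begin{teo}\label{teo_t2}
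There is an exact magnetic system on $\T^2$ for which the set of $m>0$ with $\Sigma_m$ of contact type is disconnected.
\end{teo}

For a non-exact system in genus at least two, let $m_c$ be the infimum of the supremum norms of the primitives of $\sigma$ on the universal cover. This is the Ma\~n\'e critical speed. Let $m_+$ be the infimum of the numbers $m'$ such that $\Sigma_m$ is of positive contact type for all $m>m'$. The relation between the two values is posed as an open problem in \cite[Section 4.2.3]{Ben14}, in terms of $s_c=1/m_c$ and $\overline s_-=1/m_+$. No general inequality holds.

\begin{teo}\label{teo_gen}
Every closed oriented surface of genus at least two carries a non-exact magnetic system with $m_+<m_c$, and one with $m_+>m_c$.
\end{teo}

\section{Preliminaries}
In the first subsection we fix the notation, following \cite[Chapter 2]{Ben14}. In the second one we isolate the obstruction to the contact property that we are going to use.

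\subsection{Magnetic fields}
Let $\pi:SM\to M$ be the unit tangent bundle. It has the frame $(X,H,V)$, where $X$ generates the geodesic flow, $V$ rotates the fibres, and
\begin{equation}\label{bra}
[V,X]=H,\qquad [H,V]=X,\qquad [X,H]=KV .
\end{equation}
The Liouville form $\lambda$ and the connection form $\tau$ are the elements of the dual coframe corresponding to $X$ and $V$. We have $d\tau=-\pi^*(K\mu)$.

After rescaling the fibres, the flow on $\Sigma_m$ and the restriction of the symplectic form become
\[
X^m:=mX+fV,\qquad \omega_m:=m\,d\lambda-\pi^*\sigma ,
\]
and $X^m$ spans $\ker\omega_m$. When the metric varies, we identify the unit tangent bundles by rescaling the fibres.

The level $\Sigma_m$ is of \emph{contact type} if $\omega_m$ has a primitive $\alpha$ such that $\alpha(X^m)$ has no zeros. It is of \emph{positive} contact type if $\alpha(X^m)>0$. The \emph{action} of a periodic orbit that vanishes in $H_1(SM,\R)$ is the integral over it of any primitive of $\omega_m$.

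If $\Sigma_m$ is stable, there are a $1$-form $\alpha$ and a smooth function $h$ with
\begin{equation}\label{sta}
\alpha(X^m)>0,\qquad d\alpha=h\,\omega_m .
\end{equation}
Differentiating the second relation shows that $h$ is a first integral. A level of contact type satisfies \eqref{sta} with $h=\pm1$. A level with a closed global cross-section satisfies it with $h=0$.

\subsection{A local obstruction}
Let $U\subset M$ be an open disc. Choose a primitive $\beta$ of $\sigma$ on $U$ and a unit vector field on $U$. Let $\vartheta\in\Omega^1(SU)$ be the differential of the angle measured from this vector field, and let $\alpha_U:=m\lambda-\pi^*\beta$. To a periodic orbit $z$ of $X^m$ contained in $SU$ we attach the vector
\[
w(z):=\Big(\int_z\vartheta,\ \int_z\alpha_U\Big)\in\R^2 .
\]
It does not depend on the choices made.

\begin{dfn}
The triple $(g,\sigma,m)$ is \emph{obstructed} if, for some disc $U$, there are periodic orbits $z_0,z_1,z_2$ in $SU$ such that the origin is an interior point of the convex hull of $w(z_0),w(z_1),w(z_2)$.
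\end{dfn}

The next lemma is a local version of the easy half of McDuff's criterion \cite{McD87}.

\begin{lem}\label{lem_obs}
If $(g,\sigma,m)$ is obstructed, then \eqref{sta} has no solution with $h$ constant.
\end{lem}
\begin{proof}
Suppose that it has one. The form $\alpha-h\alpha_U$ is closed on $SU$, and $H^1(SU,\R)$ is generated by $\vartheta$. Hence, there is a linear function $\ell:\R^2\to\R$ with $\int_z\alpha=\ell(w(z))$ for all periodic orbits $z$ in $SU$. This function is positive at the three points $w(z_i)$, and therefore on their convex hull. This is impossible, since the hull contains the origin.
\end{proof}

\section{Rotationally symmetric magnetic systems}\label{sec_rev}
In this section we prove Theorem \ref{teo_s2}. We first express $w$ on the invariant tori of a surface of revolution. Then, we estimate the drift of an orbit crossing the junction of two cones, and we use the estimate to build the needles. The last subsection contains the proof of Proposition \ref{pro_disc}.

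\subsection{The invariant tori}
Let $U$ be a disc with metric $dt^2+\gamma(t)^2d\theta^2$ and centre at $t=t_*$, so that $\gamma(t_*)=0$, $\gamma'(t_*)=1$ and $K=-\gamma''/\gamma$. Let $f\equiv1$ on $U$ and set $\Gamma(t):=\int_{t_*}^t\gamma$.

If $\varphi$ is the angle measured from $\partial_t$, then $\lambda=\cos\varphi\,dt+\gamma\sin\varphi\,d\theta$. The flow of $X^m$ is given by
\begin{equation}\label{ode}
\dot t=m\cos\varphi,\qquad \dot\varphi=1-q\sin\varphi,\qquad \dot\theta=\frac{m\sin\varphi}{\gamma},\qquad\text{where }\ q:=\frac{m\gamma'}{\gamma}.
\end{equation}
It has the first integral
\[
I:=m\gamma\sin\varphi-\Gamma ,
\]
see \cite[Chapter 5]{Ben14}. The form $\Gamma d\theta$ is a smooth primitive of $\mu$ on $U$, and the unit vector field making the angle $-\theta$ with $\partial_t$ is smooth at the centre. Therefore, we can take
\begin{equation}\label{forms}
\vartheta=d\varphi+d\theta,\qquad \alpha_U=m\cos\varphi\,dt+I\,d\theta .
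\end{equation}

Consider an invariant torus $T\subset\{I=\text{const}\}$ on which $|q|<1$. Along $T$ we have $\dot\varphi>0$ and $\partial_tI<0$, so $t$ is a function of $\varphi$. We call \emph{turn} an orbit segment along which $\varphi$ increases by $2\pi$. Integrating over a turn, we define
\[
\Theta:=\int d\theta,\qquad J:=\int m\cos\varphi\,dt=m^2\int_0^{2\pi}\frac{\cos^2\varphi}{1-q\sin\varphi}\,d\varphi>0 .
\]
Both are smooth functions of $I$. If $\Theta\in2\pi\Q$, all the orbits in $T$ are periodic. By \eqref{forms}, their vectors $w$ are then a positive multiple of
\begin{equation}\label{W}
W(T):=\big(2\pi+\Theta,\ J+I\Theta\big).
\end{equation}
We say that $T$ is \emph{twisted} if $\Theta\in2\pi\Q$ and $d\Theta/dI\neq0$. The following persistence result is proved by Birkhoff's classical argument.

\begin{lem}\label{lem_per}
Let $z$ be a prime periodic orbit in a twisted torus. Every triple $(g',\sigma',m')$ sufficiently close to $(g,\sigma,m)$ has a periodic orbit $z'$ in $SU$ with $w(z')$ as close to $w(z)$ as we wish.
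\end{lem}
\begin{proof}
Near the torus, the annulus $\{\varphi=0\}$ is transverse to the flow, and the return map is $(I,\theta)\mapsto(I,\theta+\Theta(I))$. On the torus, write $\Theta=2\pi k/n$ in lowest terms. Let $P$ be the $n$-th iterate of the return map of the perturbed flow. By the implicit function theorem, there is a graph $A=\{I=\iota(\theta)\}$ on which the lift of $P$ increases $\theta$ by exactly $2\pi k$. The curve $P(A)$ is also a graph.

The perturbed form $\omega'$ is exact on $SU$, and it vanishes on the cylinder of orbit segments joining $A$ to $P(A)$. Hence, the signed $\omega'$-area between the two graphs is zero. Since $\omega'$ is an area form on the annulus, the graphs intersect. An intersection point is fixed by $P$, because $P$ preserves $\theta$ modulo $2\pi$ along $A$.

The resulting periodic orbit is $C^1$-close to a rotated copy of $z$. The primitives $\alpha_U$ can be chosen to depend continuously on the triple, and the lemma follows.
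\end{proof}

\subsection{The drift across a bend}
\begin{dfn}
The profile $\gamma$ has an \emph{$m$-bend} at $a$ if it is positive and concave on $[a-3m,a+m]$, has constant slope $p$ on $[a-3m,a]$, has constant slope $p'$ on $[a+\frac m{100},a+m]$, and
\[
0\leq p'<p,\qquad mp\leq\frac{\gamma(a)}{100}.
\]
The \emph{strength} of the bend is
\[
D:=\frac{m^2(p-p')}{2\gamma(a)^2}.
\]
\end{dfn}

\begin{lem}\label{lem_bend}
Suppose that $\gamma$ has an $m$-bend at $a$. For $x\in[a,a+\frac m4]$, the point $(t,\varphi)=(x,\frac\pi2)$ lies on an invariant torus $T_x$ contained in $\{a-3m<t<a+m\}$. On this torus $|q|<1$ and $J<4m^2$. Moreover,
\[
\Theta(T_a)=0,\qquad \Theta(T_{a+m/4})\leq-D .
\]
\end{lem}
\begin{proof}
On $[a-3m,a+m]$ we have $0.97\leq\gamma/\gamma(a)\leq1.01$, and hence $0\leq q<1/90$. By \eqref{ode}, $dt/d\varphi=m\cos\varphi/(1-q\sin\varphi)$. Setting $\chi:=\frac\pi2-\varphi$, we find along the orbit
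\begin{equation}\label{circ}
\tfrac{90}{91}\,m(1-\cos\chi)\leq x-t\leq\tfrac{90}{89}\,m(1-\cos\chi).
\end{equation}
Thus, the orbit stays in the stated region. Furthermore, $J\leq\frac{90}{89}\pi m^2<4m^2$.

To compute $\Theta$ we introduce
\[
G(y,u,\chi):=\op{Im}\Big(-\frac1u\log(1-u\zeta)\Big)=\sum_{n\geq1}\frac{u^{n-1}}{n}\Big(\frac my\Big)^n\sin n\chi,\qquad \zeta:=\frac my\,e^{i\chi},
\]
and we evaluate it along the orbit at $y=\gamma(t)$, $u=\gamma'(t)$. On a cone, $\theta+G$ is the longitude of the centre of curvature of the trajectory. From \eqref{ode} we get $\dot\zeta=-i\zeta(1-u\zeta)$. Hence, the variation of $\zeta$ contributes $\op{Im}(-i\zeta)=-\dot\theta$ to the derivative of $G$. Therefore,
\[
\dot\theta+\dot G=\partial_uG\cdot\gamma''(t)\,\dot t .
\]
We integrate over a turn. Since $G$ is odd in $\chi$ and $t$ is even in $\chi$, we obtain
\begin{equation}\label{drift}
\Theta=2\int\partial_uG\cdot\gamma''(t)\,dt ,
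\end{equation}
where the integral runs over the half-turn $0<\chi<\pi$, on which $t$ increases.

If $x=a$, then $\gamma''$ vanishes along the orbit and $\Theta=0$.

Let $x=a+\frac m4$. The orbit crosses the whole interval $[a,a+\frac m{100}]$, which contains the support of the integrand. On this interval, \eqref{circ} gives $0.74\leq\cos\chi\leq0.77$, and so $\sin\chi\geq0.63$. Using $|\sin n\chi|\leq n\sin\chi$, we estimate
\begin{align*}
\partial_uG&=\frac{m^2}{\gamma^2}\sum_{n\geq2}\frac{n-1}{n}\,q^{n-2}\sin n\chi\\
&\geq\frac{m^2}{\gamma^2}\sin\chi\Big(\cos\chi-\sum_{n\geq3}(n-1)q^{n-2}\Big)
\geq\frac{m^2}{\gamma^2}\cdot0.63\cdot0.71\geq\frac{m^2}{4\gamma(a)^2}.
\end{align*}
As $\gamma''\leq0$ and $\int\gamma''=p'-p$, Formula \eqref{drift} yields $\Theta\leq-D$.
\end{proof}

We now combine a bend with its mirror image.

\begin{prp}\label{prp_obs}
Suppose that $\gamma$ has an $m$-bend at $a$, with
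\[
D\geq32(1+m^2),\qquad \Gamma(a+m)\leq\tfrac14 .
\]
Let $c$ satisfy $\Gamma(c)=1$, and suppose that $\gamma(2c-t)=\gamma(t)$ for $t\in[a-3m,c]$. Then, every magnetic system containing the disc $U$ is obstructed at speed $m$. The same holds for all nearby triples.
\end{prp}
\begin{proof}
The function $x\mapsto\Theta(T_x)$ takes every value in $[-D,0]$. Its regular values form an open and dense set by Sard's theorem, and $dI/dx=m\gamma'-\gamma\neq0$. Hence, among the tori $T_x$ there are two twisted ones, $T^0$ and $T^1$, with
\[
-2\pi<\Theta(T^0)<0,\qquad \Theta(T^1)=-d,\qquad d>D/2\geq16(1+m^2).
\]
Evaluating $I$ at $\varphi=0$, we see that $-\frac14\leq I<0$ on both tori. By \eqref{W}, both components of $W(T^0)$ are positive. Writing $I$ and $J$ for the values on $T^1$, we also have
\[
W(T^1)=\big(2\pi-d,\ J+|I|d\big).
\]
Its first component is negative and the second one is positive. Thus, a positive combination of $W(T^0)$ and $W(T^1)$ equals $(0,1)$.

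The map $(t,\varphi,\theta)\mapsto(2c-t,\varphi+\pi,-\theta)$ preserves \eqref{ode}. Since $\Gamma(2c-t)=2-\Gamma(t)$, it transforms the first integral $I$ into $-I-2$. Therefore, it sends $T^1$ to a twisted torus $T^2$ with
\[
W(T^2)=\big(2\pi+d,\ J-(2-|I|)d\big).
\]
We compute
\[
(d+2\pi)W(T^1)+(d-2\pi)W(T^2)=\Big(0,\ 2d\big(J+2\pi-(1-|I|)d\big)\Big).
\]
The second component is negative, because $(1-|I|)d>12(1+m^2)>J+2\pi$.

The cone spanned by the three vectors $W(T^i)$ thus contains the vertical axis and points on both sides of it. Hence, it is the whole plane, and the triple is obstructed. The last assertion follows from Lemma \ref{lem_per}.
\end{proof}

\subsection{Construction of the needles}\label{sub_nee}
A single bend suffices to disprove the conjecture. To cover the range of speeds in Theorem \ref{teo_s2}, we use one bend for all $m\geq1$ and one bend for each dyadic scale below $1$.

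Fix $B:=2\cdot10^5$ and let $\ep>0$ be sufficiently small. Put
\[
a_j:=2^j\cdot100B\ep\quad(0\leq j\leq N),\qquad b:=\frac1{B\ep},\qquad p_*:=\frac{B\ep^2}4,\qquad p_j:=\frac{B\ep^2}{a_j^2}+p_* ,
\]
where $N$ is determined by $8\leq a_N<16$. Choose a smooth concave function $\gamma$ on $[a_0/2,+\infty)$ such that
\begin{itemize}
\item its slope is $p_0$ on $[a_0/2,a_0]$;
\item its slope is $p_j$ on $[a_{j-1}+\ep,a_j]$, for $1\leq j\leq N$;
\item its slope is $p_*$ on $[a_N+\ep,b]$;
\item $\gamma\equiv\ep$ on $[b+\ep,+\infty)$.
\end{itemize}
The total increase of $\gamma$ is at most
\[
p_*(b+\ep)+\sum_j\frac{B\ep^2}{a_j^2}(a_j+\ep)<\frac\ep2 .
\]
Hence, $\ep/2\leq\gamma\leq\ep$ and $0\leq\gamma'\leq p_0<1/4$.

We close the surface with a cap on the left of $a_0/2$. The pair $(\gamma/\ep,\gamma')$ at $a_0/2$ lies in the compact set $[\frac12,1]\times[0,\frac14]$. Thus, there is a smooth concave extension to an interval $[t_*,a_0/2]$ of length at most $2\ep$ with the following properties. Near $t_*$ it is the profile of a round sphere at its pole. Away from $t_*$ it has $\gamma'<1$. Finally, $|\gamma''|\leq C_1\gamma/\ep^2$ for a constant $C_1$ independent of $\ep$.

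We have $\Gamma(2b)\leq2b\ep\leq1/4$. Let $c>2b$ be the point where $\Gamma(c)=1$. We redefine $\gamma$ on $[c,2c-t_*]$ by $\gamma(t):=\gamma(2c-t)$. The result is the profile of a smooth convex sphere of revolution in $\R^3$ with area $4\pi$. Call $g_\ep$ its metric.

\begin{lem}\label{lem_nee}
For every $m\in[7B\ep,b/100]$, the profile $\gamma$ satisfies the hypotheses of Proposition \ref{prp_obs}. If $m\geq1$, the bend can be taken at $a=b$.
\end{lem}
\begin{proof}
All these speeds satisfy $\ep\leq m/100$. The bends below have $a+m\leq2b$, so that $\Gamma(a+m)\leq1/4$.

Let $7B\ep\leq m\leq1$. Then $a_j/16\leq m\leq a_j/8$ for some $j$, and we take $a=a_j$. The function $\gamma$ is linear on $[a-3m,a]$ and on $[a+\ep,a+m]$. Moreover,
\[
mp_j\leq\frac{B\ep^2}{8a_0}+p_*\leq\frac{\ep}{200}\leq\frac{\gamma(a)}{100}.
\]
The slope drops by at least $\frac34B\ep^2/a_j^2$, and so
\[
D\geq\frac{a_j^2}{256}\cdot\frac{3B}{8a_j^2}>64\geq32(1+m^2).
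\]

Let $1\leq m\leq b/100$ and take $a=b$. The function $\gamma$ is again linear on the required intervals, and $mp_*\leq\ep/400$. Finally,
\[
D\geq\frac{m^2p_*}{2\ep^2}=\frac{Bm^2}8\geq32(1+m^2).\qedhere
\]
\end{proof}

\begin{lem}\label{lem_mg}
There is a constant $C_2$ independent of $\ep$ such that $\frac1{2\ep}\leq m(g_\ep)\leq\frac{C_2}\ep$.
\end{lem}
\begin{proof}
The form $\beta=(\Gamma-1+\gamma')d\theta$ is a smooth primitive of $(1-K)\mu$, with norm $|\Gamma-1+\gamma'|/\gamma$. Outside the two caps this is at most $4/\ep$. In the first cap we have $\Gamma\leq2\ep\gamma$ and $0\leq1-\gamma'\leq C_1\Gamma/\ep^2$, so the norm is at most $2\ep+2C_1/\ep$. The second cap is symmetric to the first.

For the lower bound, all primitives have the same integral over the latitude $t=a_0$. Along it, $|\Gamma-1+\gamma'|\geq1/2$ and $\gamma\leq\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_s2}]
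Take as $U$ the complement of the second pole. By Lemma \ref{lem_nee}, Proposition \ref{prp_obs} and the compactness of the interval $[7B\ep,b/100]$, there is a neighbourhood of $(g_\ep,\mu)$ whose elements are obstructed at all the speeds in this interval. By Lemma \ref{lem_obs}, the corresponding levels are not of contact type.

It remains to make the curvature positive. Let $F$ be the gauge function of the convex body with respect to its centre. For small $\delta>0$, the surface $\{F(x)^2+\delta|x|^2=1\}$ is rotationally symmetric, has $K>0$, and is $C^\infty$-close to the original one. We rescale it to area $4\pi$ and call $g$ its metric.

Since $m(\cdot)$ is continuous in the $C^\infty$-topology, Lemma \ref{lem_mg} gives $\frac1{4\ep}\leq m(g)\leq\frac{2C_2}\ep$ for small $\delta$. With $C:=200BC_2$, the interval $[C/m(g),m(g)/C]$ is contained in $[7B\ep,b/100]$. Finally, $m(g)>R$ if $\ep$ is small enough.
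\end{proof}

\subsection{Orbits bounding a disc}
The argument below is a comparison of Heintze--Karcher type \cite{HK78}. It does not require any symmetry.

\begin{proof}[Proof of Proposition \ref{pro_disc}]
Pull the magnetic system back to $\Delta$. Follow an inward normal geodesic, parametrised by the distance $r$ from $\partial\Delta$, up to its cut point. Let $k(r)$ be the curvature of the equidistant curve and let $\rho(r)$ be the Jacobian of the normal exponential map. Then
\[
k'=k^2+K,\qquad \rho'=-k\rho,\qquad k(0)=f/m,\qquad \rho(0)=1 .
\]
The inequality $K_m>0$ means that $K+f^2/m^2>|df|/m$. Thus, $y:=k-f/m$ satisfies $y'>(k+f/m)y$ and $y(0)=0$. It follows that $y>0$ for $r>0$, that is, $f\rho<-m\rho'$. Integrating in $r$ and then along $\partial\Delta$, we get $\int_\Delta\sigma<mL$.

On $S^2$, put $[\sigma]:=\int_{S^2}\sigma$ and choose $\beta$ with $d\beta=\sigma-\frac{[\sigma]}{4\pi}K\mu$. Then $m\lambda-\pi^*\beta+\frac{[\sigma]}{4\pi}\tau$ is a primitive of $\omega_m$. By the Gauss--Bonnet formula, its integral over the orbit is $mL-\int_\Delta\sigma+[\sigma]/2$.
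\end{proof}

\section{Energy levels that are not stable}\label{sec_sta}
This section is devoted to Theorem \ref{teo_sta}. We first attach a needle to an arbitrary surface, keeping $K_m$ positive. Then, we show that the function $h$ in \eqref{sta} is generically forced to be constant.

\subsection{Needles on arbitrary surfaces}
\begin{lem}\label{lem_pla}
Let $m_2\geq1$. There is a metric of revolution $dt^2+\gamma(t)^2d\theta^2$ on the plane, with $\gamma'\leq1$ and $K\geq-(100m_2)^{-2}$, which is Euclidean outside a compact disc $E$ and has the following property. For every $m\in[1,m_2]$, the hypotheses of Proposition \ref{prp_obs} hold inside $E$.
\end{lem}
\begin{proof}
Take the profile of Section \ref{sub_nee} with $b\geq100m_2$, and keep it only up to $t_1:=2c-b/2$. By Lemma \ref{lem_nee}, this part already satisfies the hypotheses of Proposition \ref{prp_obs} for $m\in[1,m_2]$.

Near $t_1$ the profile is linear, with $\gamma'/\gamma\geq-1/(2b)$. The solution of $\gamma''=\gamma/b^2$ with these initial data stays positive, and its slope tends to $+\infty$. We continue $\gamma$ by solving $\gamma''=\psi(t)\gamma/b^2$, where $\psi:\R\to[0,1]$ is a smooth cut-off function. We switch $\psi$ on quickly after $t_1$. By the intermediate value theorem, we can switch it off in such a way that the final slope equals $1$. From then on the metric is that of the exterior of a Euclidean disc. Everywhere we have $K\geq-1/b^2$.
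\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_sta} a)]
For $M=S^2$ we use the metrics in the proof of Theorem \ref{teo_s2}, with $\ep$ so small that $[m_1,m_2]\subset[7B\ep,b/100]$.

In general, a homothety reduces the statement to the case $m_1=1$. Choose a metric on $M$ that is flat on some disc, and enlarge it by a constant factor. If the factor is large, then $K\geq-(100m_2)^{-2}$ everywhere, and we can replace a Euclidean disc with the disc $E$ of Lemma \ref{lem_pla}. The resulting system $(g,\mu)$ has $K_m\geq1-10^{-4}$ for all $m\in[1,m_2]$.

By Proposition \ref{prp_obs} and compactness, $(g,\mu)$ has a neighbourhood $\mathcal U$ whose elements are obstructed at all these speeds. We shrink $\mathcal U$ so that $f>0$ and $K_m>0$ throughout, and we apply Lemma \ref{lem_obs}.
\end{proof}

\subsection{First integrals of generic systems}
Fix $m>0$, write $\omega=\omega_m$, and let $\op{Mag}_+\subset\op{Mag}(M)$ be the open set where $K_m>0$.

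\begin{prp}\label{prp_int}
For a residual set of systems in $\op{Mag}_+$, every smooth first integral of $X^m$ on $SM$ is constant.
\end{prp}

Together with Lemma \ref{lem_obs}, this proves Theorem \ref{teo_sta} b).

We call a system \emph{non-degenerate} if all the periodic orbits of $X^m$, including their iterates, are transversally non-degenerate. We need the following part of the magnetic Kupka--Smale theorem.

\begin{thm}[\cite{Mir06}]\label{thm_ks}
Let $M$ be a closed oriented surface, and fix $g$, $m$ and a class in $H^2(M,\R)$. The forms $\sigma$ in this class for which $(g,\sigma)$ is non-degenerate are $C^\infty$-dense in the class.
\end{thm}

Non-degeneracy of the orbits of period at most a given number is an open condition. Hence, the non-degenerate systems are residual in $\op{Mag}(M)$.

\begin{dfn}
A \emph{slab} is a $C^3$ embedding $\Phi:\T^2\times[0,1]\to SM$, together with a closed $1$-form $\eta$ of class $C^1$ on $\T^2\times[0,1]$, such that
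\[
\Phi^*\omega=dr\wedge\eta ,
\]
where $r$ is the coordinate on $[0,1]$.
\end{dfn}

We transport $r$ and $\eta$ to the image of $\Phi$, and we put $T_r:=\Phi(\T^2\times\{r\})$. Since $\omega$ has no zeros, $dr$ and $\eta$ are pointwise independent, and both vanish on $X^m$. Thus, $T_r$ is invariant and its orbits are the leaves of $\ker\eta$. As $\lambda(X^m)>0$, the form $\lambda\wedge\eta$ is an area form on $T_r$. For $u\in C^\infty(M)$ we define
\[
F_u(r):=\int_{T_r}(u\circ\pi)\,\lambda\wedge\eta .
\]

\begin{lem}\label{lem_slab}
If a non-degenerate system has a non-constant smooth first integral, then it has a smooth slab. In any slab of a non-degenerate system, each orbit is dense in its torus.
\end{lem}
\begin{proof}
The leaves of a nowhere vanishing closed $1$-form on $\T^2$ are all closed if its class is a multiple of a rational class. Otherwise, they are all dense. Non-degeneracy excludes the first alternative, which proves the second claim.

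A component of a regular level of a first integral is a torus, because $X^m$ has no zeros. It has a neighbourhood $\T^2\times[0,1]$ foliated by such levels. There we can write $\omega=dr\wedge\eta_r$, where the $\eta_r$ are nowhere vanishing closed forms on $\T^2$. The direction of the class $[\eta_r]$ is continuous and never rational, so it is constant. After reparametrising $r$, the class itself is constant. Then $\eta_r=\eta_0+d_{\T^2}S_r$ for a smooth function $S$, and we take $\eta:=\eta_0+dS$.
\end{proof}

Let $\mathcal F_n$ be the set of systems having a slab such that $\Phi$ is $n$-bi-Lipschitz, $\Vert\Phi\Vert_{C^{3,1}}\leq n$ and $\Vert\eta\Vert_{C^{1,1}}\leq n$, with respect to fixed auxiliary metrics. This set is closed by the Arzel\`a--Ascoli theorem. Our goal is to show that it has no interior points in $\op{Mag}_+$.

\begin{lem}\label{lem_aff}
Let $(g,\sigma)$ be an interior point of $\mathcal F_n$. For every $u\in C^\infty(M)$, the system $(g,\sigma)$ has a slab on which $F_u$ is affine.
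\end{lem}
\begin{proof}
Let $\ep_j\to0$ be positive, and write $u$ also for $u\circ\pi$. The system $((1+\ep_ju)^2g,\sigma)$ has the $2$-form $\omega_j=\omega+\ep_jm\,d(u\lambda)$. For large $j$ it belongs to $\mathcal F_n$, with a slab $(\Phi_j,\eta_j)$. A subsequence converges in $C^3\times C^1$ to a slab $(\Phi,\eta)$ of $(g,\sigma)$.

On the image of $\Phi$, the form $\omega_j$ has the primitive $\beta_j:=r\eta+\ep_jm\,u\lambda$. Fix $\delta>0$. For large $j$, this image contains the tori $T^j_\varrho:=\Phi_j(\T^2\times\{\varrho\})$ for all $\varrho\in[\delta,1-\delta]$. Since $\eta\wedge\eta=0$, we have
\[
G_j(\varrho):=\int_{T^j_\varrho}\beta_j\wedge\eta=\ep_jm\int_{T^j_\varrho}u\lambda\wedge\eta .
\]
On the other hand, Stokes' theorem gives
\[
G_j(\varrho_2)-G_j(\varrho_1)=\int_{\T^2\times[\varrho_1,\varrho_2]}dr\wedge\eta_j\wedge\Phi_j^*\eta .
\]
The form $\eta_j\wedge\Phi_j^*\eta$ is closed, so it has the same integral over all the tori. Hence, $G_j$ is affine. Dividing by $\ep_jm$ and passing to the limit, we see that $F_u$ is affine on $[\delta,1-\delta]$, for every $\delta>0$.
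\end{proof}

\begin{lem}\label{lem_cau}
Suppose that $K_m>0$. Given a slab and $0\leq r_0<r_1\leq1$, there is a function $u$ for which $F_u$ is not affine on $[r_0,r_1]$.
\end{lem}
\begin{proof}
Let $Z$ be the zero set of the function $V(r)$. Then $Z_r:=Z\cap T_r$ is the critical set of $\pi|_{T_r}$. The \emph{caustic} $C_r:=\pi(Z_r)$ has measure zero by Sard's theorem.

We start with two properties of $Z$. From \eqref{bra} and $X^m(r)=0$ we obtain
\begin{equation}\label{jac}
X^m\big(V(r)\big)=-m\,H(r),\qquad X^m\big(H(r)\big)=\frac{K_m}{m}\,V(r).
\end{equation}
On $Z$ we have $X(r)=V(r)=0$, and therefore $H(r)\neq0$. By \eqref{jac}, $Z$ is a surface transverse to $X^m$, and hence to the tori. Moreover, every $Z_r$ is non-empty. Otherwise, the equation $(X^m)^2V(r)=-K_mV(r)$ would be violated at a minimum point of $|V(r)|$ on $T_r$.

Let $\nu_r$ be the push-forward to $M$ of the measure $|\lambda\wedge\eta|$ on $T_r$. We claim that $x\in C_r$ if and only if $\nu_r(B_\delta(x))/\delta^2$ is unbounded as $\delta\to0$. If $x\notin C_r$, then $x$ has finitely many preimages, all regular, and the ratio is bounded. If $x=\pi(z)$ with $z\in Z_r$, choose coordinates $(\xi_1,\xi_2)$ on $T_r$ centred at $z$, with $\partial_{\xi_2}\in\ker d_z\pi$. For every $\kappa>0$ we have $\op{dist}(\pi(\xi),x)\leq A|\xi_1|+\kappa|\xi_2|$ near $z$, where $A$ does not depend on $\kappa$. Thus, the ratio tends to infinity, and the claim is proved.

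Suppose now that $F_u$ is affine on $[r_0,r_1]$ for every $u$. Then, for $r\in(r_0,r_1)$, the measure $\nu_r$ is a combination of $\nu_{r_0}$ and $\nu_{r_1}$ with positive coefficients. By the claim,
\begin{equation}\label{cau}
C_r=C_{r_0}\cup C_{r_1}\qquad\text{for all }r\in(r_0,r_1).
\end{equation}
In particular, the surface $Z\cap\{r_0<r<r_1\}$ projects to a set of measure zero. Hence, $V$ is everywhere tangent to it. Along $Z$, the field $V$ is also tangent to the tori. It follows that the closed curves $Z_r$ are unions of entire fibres of $\pi$. By \eqref{cau}, the fibre over a point of $C_{r_0}$ lies in $T_r$ for all $r\in(r_0,r_1)$. This is absurd, since the tori are disjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp_int}]
By Theorem \ref{thm_ks} and Lemma \ref{lem_slab}, it is enough to show that $\mathcal F_n$ has no interior point in $\op{Mag}_+$. Suppose that $(g,\sigma)$ is such a point. We may take it to be non-degenerate.

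Choose countably many slabs of $(g,\sigma)$ whose interiors cover the interiors of all its slabs. For each of them and for each subinterval of $[0,1]$ with rational endpoints, consider the functions $u$ such that $F_u$ is affine on the subinterval. They form a closed linear subspace of $C^\infty(M)$, which is proper by Lemma \ref{lem_cau}. By Baire's theorem, some $u$ lies in none of these subspaces.

Lemma \ref{lem_aff} provides a slab $(\Phi,\eta)$ on which $F_u$ is affine. Its interior meets the interior of one of the chosen slabs, say $(\hat\Phi,\hat\eta)$. By Lemma \ref{lem_slab}, the tori of both slabs are orbit closures, so the two slabs share an interval of tori. On this interval $\hat r=\psi(r)$ for some function $\psi$, and $\eta=\psi'(r)\hat\eta$ on each torus. Since $\eta$ and $\hat\eta$ are closed, their non-zero cohomology classes on the tori do not depend on $r$. Hence, $\psi'$ is constant. Therefore, $F_u$ is affine on an interval also for $(\hat\Phi,\hat\eta)$, against the choice of $u$.
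\end{proof}

\section{Contact levels on surfaces of positive genus}\label{sec_gen}
In this section we prove Theorems \ref{teo_t2} and \ref{teo_gen}. In both cases we correct a primitive by an angular form where the field is strong. This idea comes from the examples on $\T^2$ in \cite{CMP04}, in the explicit form given in \cite[Section 4.1.1]{Ben14}.

\subsection{Exact systems on the two-torus}
\begin{proof}[Proof of Theorem \ref{teo_t2}]
Take the plane given by Lemma \ref{lem_pla} with $m_2=1$. Let $\rho=\gamma(t)$ be the Euclidean radius outside $E$, and let $E_R$ be the disc bounded by the circle $\rho=R$. The closed form $\vartheta=d\varphi+d\theta$ is translation invariant outside $E$. For any field strength $f$ it satisfies
\[
\vartheta(X^m)=f+m\,\frac{1-\gamma'}{\gamma}\,\sin\varphi .
\]
The function $(1-\gamma')/\gamma$ is non-negative, bounded and supported in $E$. Fix $m_0<1$ such that $m_0(1-\gamma')/\gamma\leq1/2$. Set $A:=\op{area}(E)+1$, and choose $R\geq A/(\pi m_0)$ with $E$ in the interior of $E_R$.

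We take $f=f_+-f_-$, where $f_\pm\geq0$ are rotationally symmetric and compactly supported. The function $f_+$ equals $1$ on $E$, is positive on $E_R$, is supported in $E_{2R}$, and has integral at most $A$. The function $f_-$ is supported outside $E_{2R}$ and has the same integral as $f_+$. By spreading its support, we can make $\max f_-$ as small as we wish.

Then $\sigma=f\mu$ has a compactly supported primitive $\beta=P(t)d\theta$ with $0\leq P\leq A/2\pi$. In particular, $|\beta|\leq m_0/2$ outside $E_R$. For $k>0$, the form $\alpha:=m_0\lambda-\pi^*\beta+k\vartheta$ is a primitive of $\omega_{m_0}$, and
\[
\alpha(X^{m_0})=m_0^2-m_0\beta(v)+k\,\vartheta(X^{m_0}).
\]
Over $E_R$ the function $\vartheta(X^{m_0})$ is positive, and nothing depends on $f_-$. We fix $k$ so large that $\alpha(X^{m_0})>0$ there. Outside $E_R$ we have $\alpha(X^{m_0})\geq m_0^2/2-k\max f_-$. This is positive for a suitable choice of $f_-$.

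Finally, enclose the support of $f$ in a Euclidean square and identify the opposite sides. We obtain an exact system on $\T^2$, to which $\alpha$ descends. Thus, $\Sigma_{m_0}$ is of contact type. So is $\Sigma_m$ for all $m>\Vert\beta\Vert_\infty$, with the primitive $m\lambda-\pi^*\beta$. However, $\Sigma_1$ is not of contact type, by Proposition \ref{prp_obs} and Lemma \ref{lem_obs}.
\end{proof}

\subsection{The contact threshold in higher genus}
\begin{proof}[Proof of Theorem \ref{teo_gen}]
Fix a metric $g$ on $M$ containing a Euclidean disc $\Delta$ of radius $2$, with polar coordinates $(\rho,\theta)$.

We first arrange that $m_+<m_c$. Let $\beta=-P(\rho)d\theta$, where $P$ is supported in $(\frac12,\frac32)$ and $0\leq P(\rho)\leq\rho$, with $P(\rho)=\rho$ exactly at $\rho=1$. Then $|\beta|\leq1$, with equality exactly on the unit circle. On this circle $d\beta=-\mu$.

For $\ep>0$, consider the non-exact form $\sigma:=d\beta-\ep K\mu=f\mu$. The form $\alpha:=m\lambda-\pi^*\beta-\ep\tau$ is a primitive of $\omega_m$. For $m\geq1$ we have
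\[
\alpha(X^m)=m^2-m\beta(v)-\ep f\geq1-|\beta|-\ep f .
\]
The unit circle has a neighbourhood, independent of $\ep$, on which $f<0$. Outside it, $1-|\beta|$ has a positive lower bound. Hence, for small $\ep$, all the levels with $m\geq1$ are of positive contact type. This is an open condition, so $m_+<1$. On the other hand, the flux through the unit disc is $-2\pi$ and its perimeter is $2\pi$. Stokes' theorem on the universal cover gives $m_c\geq1$.

We now arrange that $m_+>m_c$. Let $\sigma:=-K\mu$, which vanishes on $\Delta$. This form is cohomologous to a multiple of a hyperbolic area form, so its lift to the universal cover has a bounded primitive. The primitive is closed on each lift of $\Delta$. Subtracting differentials of cut-off potentials, we get a bounded primitive that vanishes on all the lifts of the unit disc $\Delta'\subset\Delta$. Let $m_*$ be its norm.

Change the metric in the interior of $\Delta'$ so that it contains a round hemisphere whose equator has length $\delta$. Call $g_\delta$ the new metric, and keep $\sigma$ as it is. The system $(g_\delta,\sigma)$ has $m_c\leq m_*$ for every $\delta$.

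By the Gauss--Bonnet formula, we can write $\sigma=-K_\delta\mu_\delta+d\beta$. Then $m\lambda-\pi^*\beta-\tau$ is a primitive of $\omega_m$, where $\lambda$ and $\tau$ now refer to $g_\delta$. The equator, oriented as the boundary of the hemisphere, is a closed trajectory at every speed. Its lift to $SM$ is homotopic to a fibre, and hence vanishes in $H_1(SM,\R)$. On the hemisphere $d\beta=K_\delta\mu_\delta$, and $\tau$ vanishes along the lift of a geodesic. Thus, the action of this orbit is $m\delta-2\pi$. It follows that $\Sigma_m$ is not of positive contact type for $m\leq2\pi/\delta$. For small $\delta$ we conclude that $m_+\geq2\pi/\delta>m_*\geq m_c$.
\end{proof}

\end{document}
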